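\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{On necessary and sufficient conditions for integrability of the Li\'enard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Liouvillian integrable polynomial Li\'enard equations have been classified only when the equation is not resonant at infinity. Resonances occur when the degrees of the damping $f$ and of the restoring force $g$ satisfy $\deg g=2\deg f+1$. We give a complete classification, resonances included, for all such equations whose leading coefficients satisfy $f_0^2/g_0<0$. Up to a nonlocal transformation, the integrable equations form two known families, one further infinite family and five isolated equations. Each of them also gives a criterion for integrability with an arbitrary damping function. We illustrate the results by a closed-form general solution and by the cubic and quintic cases.
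\end{abstract}

\section{Introduction}

This paper is devoted to the Li\'enard equation
\begin{equation}
y_{zz}+f(y)y_z+g(y)=0,\qquad fg\not\equiv0. \label{L}
\end{equation}
It describes oscillators with nonlinear damping, among them those of van der Pol and Duffing. It also governs the traveling waves of the Fisher and Burgers--Huxley equations. It is therefore natural to ask for which $f$ and $g$ it can be solved by quadratures.

Most of the known answers are sufficient conditions. The Chiellini condition was applied to \eqref{L} in \cite{MR,HLM}, and many solvable cases of the related Abel equation are tabulated in \cite{PZ}. Kudryashov and Sinelshchikov \cite{KS} obtained another criterion by mapping \eqref{L} nonlocally to $w_{\zeta\zeta}+3w_\zeta+w^3+2w=0$, and they treated other Painlev\'e--Gambier equations in \cite{KS2}. Multipliers built from one invariant quadratic in the velocity were recently described in \cite{DN}.

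Necessary conditions have been studied for polynomial $f$ and $g$. Invariant algebraic curves were considered in \cite{Z,CGLZ,D1}, and Liouvillian first integrals for $\deg g\le\deg f$ in \cite{LV}. The most complete result is due to Demina \cite{D2}. To state its scope, let $\deg g=2d-1$ and $\deg f\le d-1$. Let $g_0$ be the leading coefficient of $g$, let $f_0$ be the coefficient of $y^{d-1}$ in $f$, and define $\kappa$, up to inversion, by
\begin{equation}
\frac{(1-\kappa)^2}{\kappa}=-\frac{f_0^2}{d\,g_0}. \label{kappa}
\end{equation}
The classification of \cite{D2} covers all polynomial equations except the resonant ones, for which $\deg f=d-1$ and $\kappa\ne-1$ is rational. For these, the local analysis at infinity does not bound the degree of invariant curves.

Here we solve the problem for all positive $\kappa$. For real coefficients and $\deg f=d-1$, this is the whole case $g_0<0$. Every positive resonance turns out to carry an additional integrable family, and there are exactly five further equations. We start from the Puiseux series method of \cite{D1,D2}. We then restrict the exponents of the integrating factor by Hodge theory on a cyclic covering. Such coverings are a standard tool in Liouvillian integration \cite{CP,CLP}, and the resulting inequalities resemble the Landau--Errera criterion for algebraic hypergeometric functions.

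Section 2 contains the integrability criteria and the proof that they are exhaustive. Section 3 gives examples. Section 4 summarizes the results and states what remains open.

\section{Main results}

Put $p=y_z$ and
\[
X=p\,\partial_y-(fp+g)\,\partial_p,\qquad \omega=p\,\dd p+(fp+g)\,\dd y .
\]
A function $M$ is an integrating factor if $M\omega$ is closed, that is, if $XM=fM$. The nonlocal transformation $v=v(y)$, $\dd\zeta=\lambda v'(y)\,\dd z$, with a constant $\lambda\neq0$, maps \eqref{L} to $v_{\zeta\zeta}+\varphi(v)v_\zeta+\psi(v)=0$ when
\begin{equation}
f=\lambda\,\varphi(v)\,v',\qquad g=\lambda^2\psi(v)\,v'. \label{pull}
\end{equation}
We use the following list of pairs $(\varphi,\psi)$ and functions $M(v,p)$.

\medskip\noindent
(I) $\varphi=1$, $\psi=cv$, $M=(p^2+vp+cv^2)^{-1}$.

\medskip\noindent
(II) Let $\alpha\ne\beta$ and let $k>l\ge1$ be integers, where $k$ may also be a half-integer if $\alpha+\beta=0$. Then
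\begin{gather*}
\varphi=-k(\alpha+\beta)v^{k-1}-(k+l)\gamma v^{l-1},\qquad
\psi=\frac kv(\alpha v^k+\gamma v^l)(\beta v^k+\gamma v^l),\\
M=(p-\alpha v^k-\gamma v^l)^{\frac{(k-l)\alpha}{k(\alpha-\beta)}-1}\,(p-\beta v^k-\gamma v^l)^{\frac{(k-l)\beta}{k(\beta-\alpha)}-1}.
\end{gather*}

\noindent
In (III) and (IV$_2$)--(IV$_5$) we have $\varphi=-q'-h$, $\psi=qh$, $Z=p-q$ and $M=Z^aP^b$.

\medskip\noindent
(III) Let $k>2l\ge2$ be integers. Then $a=l/k$, $b=-1/2-l/k$, and
\begin{gather*}
q=v^k+(k+l)v^l,\qquad h=2l^2v^{l-1}-(k-2l)v^{k-1},\\
P=\big(Z+(k-l)v^l\big)^2+\tfrac{2(k-l)}{k}v^kZ .
\end{gather*}

\noindent
(IV$_1$) $\varphi=2v$, $\psi=2-40v^3$,
\[
M=\big(p^3-3v^2p^2+(6v-24v^4)p+80v^6-24v^3+1\big)^{-1/6}.
\]

\noindent
(IV$_2$) $q=(v+4)(v-3)$, $h=2-v$, $a=1/6$, $b=-5/6$,
\[P=Z^2+\tfrac32(v^2-12)Z-36(v-3).\]

\noindent
(IV$_3$) $q=v(v^2+8)$, $h=-(v^2+6)$, $a=1/3$, $b=-5/6$,
\[P=Z^2+\tfrac43v(v^2+9)Z-12(v^2+8).\]

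\noindent
(IV$_4$) $q=v(v^2+13)$, $h=-(v^2+1)$, $a=7/6$, $b=-5/6$,
\[P=Z^3+\tfrac43v(v^2+12)Z^2+16(v^2+6)Z+1344v.\]

\noindent
(IV$_5$) $q=3v^2(v^5+1)(v^5+3)$, $h=-v(3v^5+8)(3v^5-1)$, $a=1/2$, $b=-5/6$,
\[P=Z^2+\tfrac54v^2(3v^{10}+12v^5+8)Z+\tfrac{25}{3}v^4(v^5+3).\]

\textbf{Theorem 1.} Let $v(y)$ be any nonconstant analytic function. If $f$ and $g$ are given by \eqref{pull} with a pair from the list, then $M(v(y),p/\lambda)$ is an integrating factor of \eqref{L}.

\textbf{Proof.} The transformation multiplies the vector field by $\lambda v'$, so we may take $v=y$ and $\lambda=1$. Call $K$ the cofactor of $P$ if $XP=KP$. The quadratic in (I) has cofactor $-1$. The factors in (II) have cofactors $k(\beta v^{k-1}+\gamma v^{l-1})$ and $k(\alpha v^{k-1}+\gamma v^{l-1})$. The cubic in (IV$_1$) has cofactor $-12v$.

In the other cases $X=(q+Z)\partial_v+hZ\partial_Z$, so $Z$ has cofactor $h$. A polynomial $P=\sum_{j=0}^n e_jZ^{n-j}$ with $e_0=1$ has cofactor $K$ if and only if
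\begin{equation}
e_{j+1}'=\big(K-(n-j)h\big)e_j-qe_j',\qquad 0\le j\le n,\quad e_{n+1}=0. \label{rec}
\end{equation}
In (III), (IV$_2$), \dots, (IV$_5$) this holds, respectively, with
\[
K=2lq/v,\quad v+4,\quad 2v^2,\quad v^2+13,\quad 9v(v^5+1)(3v^5+4).
\]
In every case the sum of the cofactors, multiplied by the exponents, equals $\varphi$. \hfill$\square$

\medskip
Family (I) is the Chiellini condition. Equations of the form (II) appear in \cite{D2}, and the criterion of \cite{KS} is the member with $k=2$, $l=1$, $\gamma=-1$, $\alpha=-\beta=i/\sqrt2$. To our knowledge the Abel equations of (IV$_1$) and (IV$_2$) are among those tabulated in \cite{PZ}. We are not aware of earlier appearances of (III) or (IV$_3$)--(IV$_5$). Our main result is that the list is complete.

\medskip
\textbf{Theorem 2.} Let $f,g$ be nonzero complex polynomials with $\deg g\ge2\deg f+1$, and let $f_0^2/g_0$ be real and nonpositive. Then \eqref{L} has a Liouvillian first integral $I(y,y_z)$ if and only if \eqref{pull} holds with a nonconstant polynomial $v$ and a pair from the list.

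\medskip
The hypothesis means that $\kappa>0$. The cases $\kappa=1$ (that is, $\deg g>2\deg f+1$) and $\kappa\notin\mathbb Q$ were settled in \cite{D2}, and the proof below includes them.

\medskip
\textbf{Proof.} Sufficiency follows from Theorem 1. For necessity, assume that \eqref{L} has a Liouvillian first integral and is not of type (I). Thus $g$ is not of the form $cFf$ with $F'=f$. We work with Puiseux series at $y=\infty$. The degree of a series is its leading exponent, and $O(y^\rho)$ denotes a series of degree at most $\rho$.

\medskip
\emph{Step 1: the Abel equation.} Call a polynomial $P(y,p)$ invariant if it has a polynomial cofactor. The highest power of $p$ in $XP=KP$ shows that $P$ may be taken monic in $p$. If $P$ is irreducible, its roots $p_j$ are series that satisfy
\begin{equation}
pp'+fp+g=0, \label{abel}
\end{equation}
and $p-p_j$ has cofactor $-f-p_j'=g/p_j$.

Every solution of \eqref{abel} has leading term $c_iy^d$, where $c_1,c_2$ are the roots of $d\,c^2+f_0c+g_0=0$. We then say that it is of class $i$. Put
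\[
\kappa=\kappa_1=-c_2/c_1,\qquad \kappa_2=1/\kappa,\qquad r_i=d(1+\kappa_i)>d .
\]
This agrees with \eqref{kappa}. Two distinct solutions $p,\tilde p$ of class $i$ satisfy $(p-\tilde p)'/(p-\tilde p)=g/(p\tilde p)=-d\kappa_i/y+\dots$, so that
\begin{equation}
\deg(p-\tilde p)=-d\kappa_i=d-r_i<0. \label{diff}
\end{equation}
In particular, $\kappa$ is rational if some class contains two solutions.

By \eqref{diff}, all solutions of class $i$ have the same part $q_i$ with nonnegative exponents. Put $h_i=-f-q_i'$. If $P$ has $n_i$ roots of class $i$, we call $(n_1,n_2)$ its type. The sum of its roots is a polynomial, so this sum equals $n_1q_1+n_2q_2$, and the cofactor of $P$ is $n_1h_1+n_2h_2$.

\medskip
\emph{Step 2: the form of the integrating factor.} By the theorems of Singer and Christopher \cite{S,C}, there is an integrating factor $e^R\prod P_i^{a_i}$, where $R$ is rational and the $P_i$ and the factors of the denominator of $R$ are irreducible invariant polynomials. By Step 1, $XR$ is a polynomial in $y$ of degree at most $d-1$. Write
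\[
R=R_0+\sum_{j}\sum_{k\ge1}\rho_{jk}(y)(p-p_j)^{-k},\qquad R_0\in\mathbb C[y,p].
\]
The polar parts of $XR$ vanish, which gives $p_j\rho_{jk}'-k(g/p_j)\rho_{jk}=-\rho_{j,k+1}'$. If $\deg\rho_{jk}\ge0$, the left-hand side has degree $d-1+\deg\rho_{jk}\geq0$, because $\kappa_i>0$. Descending induction on $k$ therefore gives $\deg\rho_{jk}<0$.

Now $XR=XR_0+\sum_j\rho_{j1}'$. The last sum is a polynomial of negative degree, so it is zero. Setting $p=0$ shows that $g$ divides $XR$. Hence $XR=0$, and $e^R$ can be dropped.

Call an integrating factor $M=\prod P_i^{a_i}$ a \emph{product}. Give each root $p_j$ the exponent $a_j$ of its polynomial, let $A_i$ be the sum of the exponents in class $i$, and put
\[
m_i=1+A_i,\qquad D=m_1+m_2,\qquad \varepsilon=1-D .
\]
The condition $XM=fM$ reads $f=A_1h_1+A_2h_2$. Hence any product can be replaced, without changing $A_1$ and $A_2$, by a product that has either one factor or two factors of linearly independent types.

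We shall use the following identities. Let $Q_i$ be series with leading terms $c_iy^d$, put $H_i=-f-Q_i'$, and suppose that $f=A_1H_1+A_2H_2$. Define $w,u,\sigma$ by
\begin{equation}
Q_1=u+w,\quad Q_2=u-\kappa w,\quad H_1=\sigma-\kappa w',\quad H_2=\sigma+w'. \label{wu}
\end{equation}
Then $\deg w=d$, $\deg u<d$, $\deg\sigma<d-1$ and $f=-\sigma-u'-(1-\kappa)w'$. The relation $f+H_1+H_2=m_1H_1+m_2H_2$ becomes $\sigma-u'=D\sigma+(m_2-\kappa m_1)w'$. Therefore
\begin{equation}
m_2=\kappa m_1,\qquad u'=\varepsilon\sigma,\qquad Q_1H_1-Q_2H_2=(1+\kappa)(w\sigma-uw'). \label{id}
\end{equation}
If $D\neq0$, it follows that $r_i=dD/m_i$.

\medskip
\emph{Step 3: products with two factors.} Here $q_1$ and $q_2$ are polynomials, since the types are independent. Number the classes so that $\kappa\le1$. Then $d<r_1\le2d\le r_2$. For a solution $q_i+\eta$, equation \eqref{abel} reads
\[
L_i\eta+\eta\eta'+\delta_i=0,\qquad L_i\eta=q_i\eta'-h_i\eta,\qquad \delta_i=g-q_ih_i .
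\]
Fix one tail $\eta_i$ in each class. The tails of the roots of each factor sum to zero, so $n_1\eta_1+n_2\eta_2=O(y^{d-r_1})$ for both types, by \eqref{diff}. Thus all tails are $O(y^{d-r_1})$, and $\delta_i=O(y^{2d-1-r_1})$.

The sum of the class 1 tails of a factor is $-n_2\eta_2+O(y^{d-r_2})$. Applying $L_1$ gives $n_1\delta_1-n_2L_1\eta_2=O(y^{-1})$ for both types. Hence the polynomial $\delta_1$ is zero, and $Z=p-q_1$ is invariant.

Take $Q_i=q_i$ in \eqref{wu}. Then $(1+\kappa)(w\sigma-uw')=\delta_2$ has degree less than $d-1$. If $u=0$, then $\sigma=0$, $f=-(1-\kappa)w'$ and $g=-\kappa ww'$, which is type (I). So $u\ne0$, and the leading terms of $w\sigma$ and $uw'$ cancel. Together with $u'=\varepsilon\sigma$, this gives
\begin{equation}
\deg u=d\varepsilon\ge1,\qquad 0<D<1. \label{D1}
\end{equation}
If $\delta_2=0$, then $u$ is a multiple of $w^\varepsilon$. Hence $w=\alpha v^k$ and $u=\gamma v^l$ for a polynomial $v$, with $l/k=\varepsilon$. This is type (II) with $\beta=-\kappa\alpha$. The case $\delta_2\neq0$, which forces $\kappa<1$, is completed in Step 8.

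\medskip
\emph{Step 4: products with one factor.} Let $M=P^a$, $a\neq0$, $n=n_1+n_2$. Let $Q_i$ be the mean of the roots of class $i$. Let $r$ be the least $r_i$ over the classes with $n_i\ge2$. If there is no such class, put $r=\infty$, so that the error terms containing $r$ vanish. Averaging \eqref{abel} over a class gives
\begin{equation}
g=Q_iH_i+O(y^{2d-1-2r}). \label{mean}
\end{equation}
If only class $i$ occurs, then $Q_i$ is a polynomial, $g=Q_iH_i$ and $f=A_iH_i$. This is type (I). So both classes occur, and \eqref{id} gives $\sigma=uw'/w+O(y^{d-1-2r})$.

Suppose that $u=O(y^{d-2r})$. Then $f=-(1-\kappa)w'+O(y^{d-1-2r})$, so $\kappa\neq1$, and $g=-\kappa ww'+O(y^{2d-1-2r})$. Since $r>d$, we again get $g=cFf$.

Therefore $\deg u>d-2r$, and $\sigma$ has the leading term of $d\,u/y$. As $\sigma$ is the derivative of a series, $\deg u\ne0$. Now $u'=\varepsilon\sigma$ gives
\[
\deg u=d\varepsilon,\qquad 0\ne\varepsilon<1,\qquad u=C_0w^\varepsilon+O(y^{d-2r}),\quad C_0\neq0 .
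\]
Let $S$ be the mean of all the roots, and let $V$ be the mean of $(p_j-S)^2$. These are polynomials, and
\[
S=u+\frac{n_1-\kappa n_2}{n}\,w,\qquad V=\frac{n_1n_2(1+\kappa)^2}{n^2}\,W,\qquad W=w^2+O(y^{2d-2r}).
\]
The relation $f=-an(f+S')$ and the average of \eqref{abel} give
\begin{equation}
f=\frac{D-2}{\varepsilon}\,S',\qquad g=\frac{SS'}{\varepsilon}-\frac{V'}{2}. \label{fg}
\end{equation}

If $\kappa=1$, then $n_1=n_2$, $S=u$, $V=W$ and $r\ge2d$. The polynomial $2Wu'-\varepsilon uW'$ is $O(y^{3d-1-2r})$, so it vanishes. Hence $u=\gamma v^l$ and $W=\alpha^2v^{2k}$ for a polynomial $v$, with $l/k=\varepsilon$. By \eqref{fg} this is type (II) with $\beta=-\alpha$.

Let $\kappa\neq1$. Then $\deg S=d$ by \eqref{fg}, and a constant multiple $Y$ of $S$ satisfies
\[
Y=w+Cw^\varepsilon+O(y^{d-2r}),\qquad C\ne0 .
\]
The polynomial $T=Y^2-W$ has degree $d(1+\varepsilon)$. It is not constant, since otherwise \eqref{fg} gives type (I). Hence $0<D<2$.

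If $n=2$, then $Y-w=Cw^\varepsilon$ exactly, and $W=w^2$ is not the square of a polynomial. The corresponding algebraic identity must then survive the change $w\to-w$, which is impossible because $\deg(Y+w)=d>d\varepsilon$.

So $n\ge3$. It follows that $\kappa$, $m_i$ and $a=(D-2)/n$ are rational, with $a<0$, $0<m_i<1$ and $r>dD$. Expressing $w$ through $Y$, we obtain
\begin{equation}
T=2CY^{1+\varepsilon}-(1+2\varepsilon)C^2Y^{2\varepsilon}+O(y^{2d-3dD})+O(y^{2d-2r}). \label{T}
\end{equation}
This case is completed in Step 7.

\medskip
From now on $\kappa\ne1$, so $d$ is an integer. Steps 2--4 show that
\begin{equation}
0<D<2\quad\text{for every product.} \label{bound}
\end{equation}

\emph{Step 5: a condition on the exponents.} Let the exponents of a product $M$ be rational, with least common denominator $\nu$. We claim that for every integer $\mu$ prime to $\nu$
\begin{equation}
\sum_j\{\mu a_j\}<1\qquad\text{or}\qquad\sum_j\{-\mu a_j\}<1. \label{hodge}
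\end{equation}
The sums run over the roots, and the braces denote fractional parts.

We use two facts about a smooth affine variety $\tilde U$. First, a closed regular 1-form with zero class in $H^1(\tilde U,\mathbb C)$ is the differential of a regular function \cite{G}. Second, the regular 1-forms with at most logarithmic poles on the boundary of a normal crossing compactification are closed. They form a subspace $\mathcal F\subset H^1(\tilde U,\mathbb C)$ that does not depend on the compactification, and $H^1(\tilde U,\mathbb C)=\mathcal F+\overline{\mathcal F}$ \cite[Section 3.2]{De}.

Let $U$ be the complement of the curves $P_i=0$ in $\mathbb C^2$. Let $\tilde U$ be its cyclic covering of degree $\nu$ on which $M$ is single-valued, and let $\chi$ be the character by which the covering group acts on $M$.

The class of $M\omega$ is not zero. Otherwise $M\omega=\dd H$, where $H/M$ is regular on $U$. Since $XH=0$, all factors of $H/M$ are invariant. Since $H_p=pM$ and $D>0$, the degree of $H$ in $p$ is $D$. Then $MH^c$ is a product for every $c$, with $(1+c)D$ in place of $D$. This contradicts \eqref{bound}.

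Thus $\chi$ occurs in $H^1(\tilde U,\mathbb C)$. So does $\chi^\mu$, because the group acts on $H^1(\tilde U,\mathbb Q)$. After changing the sign of $\mu$ if necessary, we find a nonzero form $\theta\in\mathcal F$ with character $\chi^\mu$.

The field $X$ is tangent to the curves $P_i=0$, so $\theta(X)$ is bounded near their generic points. Hence
\[
\theta(X)=B\prod P_i^{\{\mu a_i\}},\qquad B\in\mathbb C[y,p].
\]
Give $y$ and $p$ the weights $1$ and $d$. In the coordinates $1/y$, $p/y^d$, the field $y^{1-d}X$ is regular and tangent to the divisor $1/y=0$. So $\theta(X)$ has weighted degree at most $d-1$. If $B\ne0$, this gives $d\sum_j\{\mu a_j\}\le d-1$, as claimed.

If $B=0$, then $\theta=M_1\omega$, where $M_1$ is an integrating factor and $M_1/M^\mu$ is rational. Therefore $M_1$ is a product. As $\omega$ has weighted degree $2d$ and $\theta$ is logarithmic, $M_1$ has weighted degree at most $-2d$. This means $D\le0$ for $M_1$, contradicting \eqref{bound}. The claim is proved.

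Suppose that $n\ge3$ roots share a noninteger exponent $b$ with denominator $\nu_0$. By \eqref{hodge}, $\mu b$ lies at distance less than $1/n$ from $\mathbb Z$ for all $\mu$ prime to $\nu_0$. The largest such distance is at least $1/3$ if $\nu_0$ is odd or equals 2. It is $1/2-1/\nu_0$ if $4\mid\nu_0$, and $1/2-2/\nu_0$ otherwise. Consequently,
\begin{equation}
\nu_0\in\{4,10\},\ n=3,\qquad\text{or}\qquad \nu_0=6,\ n\le5. \label{den}
\end{equation}

\emph{Step 6: a symmetry at infinity.} Let $M$ be a product with roots in both classes. Choose a rational $s>0$ such that $dD\in s\mathbb Z$, and $r_i\in s\mathbb Z$ for each class that contains at least two roots. Say that a polynomial in $y$ has \emph{weight} $j$ if it is a homogeneous polynomial of degree $j$ in the roots.

We claim that there is a polynomial $v(y)$ with the following property. With $t=v^{1/\deg v}$, every polynomial of weight $j$ is a linear combination of those nonnegative integer powers of $v$ that occur among $t^{jd},t^{jd-s},t^{jd-2s},\dots$

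Let $G'=g$, define $\xi=y+O(1)$ by $G=g_0\xi^{2d}/(2d)$, and put $p_j=\xi^d\eta_j$. Since $f=\sum_i a_ig/p_i$, equation \eqref{abel} gives the autonomous system
\[
\xi\frac{\dd\eta_j}{\dd\xi}=-d\,\eta_j-g_0\Big(\frac1{\eta_j}+\sum_i\frac{a_i}{\eta_i}\Big).
\]
The vector $\eta^0$ of leading coefficients is an equilibrium. The linearization at $\eta^0$ preserves the plane of vectors that are constant on the classes, and it acts there by
\[
-d\begin{pmatrix}1+m_2&A_2/\kappa\\ \kappa A_1&1+m_1\end{pmatrix}.
\]
This matrix has the eigenvalues $-dD$ and $-2d$, the latter with eigenvector $\eta^0$. On the quotient by this plane, the eigenvalues are the numbers $-r_i$ for the classes with at least two roots.

Let $\rho$ be the least number outside $s\mathbb Z$ such that $\xi^{-\rho}$ occurs in $\eta$. The nonlinear terms do not contribute at this order, so $-\rho$ is an eigenvalue. Hence $\rho=2d$, and the coefficient is a multiple of $\eta^0$. Adding a constant to $G$ removes this coefficient and leaves the earlier terms unchanged. For this choice of $G$, $\eta$ is a series in $\xi^{-s}$.

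Let $s_0$ be the least positive integer in $s\mathbb Z$, and let $\epsilon_0=e^{2\pi i/s_0}$. The automorphism $\xi\mapsto\epsilon_0\xi$ of $\mathbb C((1/y))$ multiplies each polynomial of weight $j$ by $\epsilon_0^{jd}$. By L\"uroth's theorem in its polynomial form \cite{Sch}, these polynomials generate a field $\mathbb C(v)$, with $v$ a polynomial, and they lie in $\mathbb C[v]$. The automorphism has finite order, preserves this field and preserves degrees. After a shift of $v$, it therefore multiplies $v$ by $\epsilon_0^{\deg v}$. The claim follows by comparing monomials in $v$.

\medskip
\emph{Step 7: completion for one factor.} Since $\kappa\neq1$, we may number the classes so that $n_1>n_2\ge1$. From $m_1=1+an_1>0$ we get $-1/2<a<0$, and \eqref{den} leaves seven cases:
\[
\begin{array}{c|ccccccc}
a&-\frac1{10}&-\frac16&-\frac14&-\frac3{10}&-\frac16&-\frac16&-\frac16\\[2pt]
(n_1,n_2)&(2,1)&(2,1)&(2,1)&(2,1)&(3,1)&(4,1)&(3,2)\\[2pt]
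D&\frac{17}{10}&\frac32&\frac54&\frac{11}{10}&\frac43&\frac76&\frac76\\[2pt]
m_1&\frac45&\frac23&\frac12&\frac25&\frac12&\frac13&\frac12
\end{array}
\]
In the last column $m_2=2/3$.

In the first case, \eqref{T} shows that the polynomial $YT'-(1+\varepsilon)TY'$ is nonzero and has degree $d(1+2\varepsilon)-1<0$. This is impossible. In the other cases $r\ge3dD/2$, so the error in \eqref{T} is $O(y^{2d-3dD})$.

In the second case $\varepsilon=-1/2$, and \eqref{T} gives $T^2-4C^2Y=O(y^{-2d})$. Hence $T^2=4C^2Y$. By \eqref{fg}, $f=\alpha_1TT'$ and $g=(\alpha_2T^3+\alpha_3)T'$ with $\alpha_1\alpha_3\neq0$. Since $\kappa=5/4$, \eqref{kappa} gives $\alpha_2=-10\alpha_1^2$. After scaling, this is (IV$_1$).

In the last five cases Step 6 applies with $s=dD/2>d/2$. After scaling $t$, we have $Y=t^d(1+ct^{-s})$, and $T$ contains no negative powers of $t$. The coefficients of $t^{2d-4s}$ and $t^{2d-5s}$ in \eqref{T} must vanish:
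\[
\varepsilon(1+\varepsilon)c^2=(1+2\varepsilon)C,\qquad (1+\varepsilon)(\varepsilon-1)c^3=6(1+2\varepsilon)Cc .
\]
As $\varepsilon\ne-1/2$, we have $c\neq0$, and so $\varepsilon=-1/5$. But $D=6/5$ is not in the table.

\medskip
\emph{Step 8: completion for two factors.} We return to Step 3 with $\delta_2\ne0$. Here $0<m_2<m_1$ and $m_1+m_2<1$. We may write $M=Z^aP^b$, where $P$ is irreducible of degree $n$ in $p$ and $n_2\ge1$. If $n_1=0$, then \eqref{mean} applied to $P$ gives $\delta_2=0$. So $n_1\ge1$, and $\kappa$, $m_1$, $m_2$, $a$, $b$ are rational. Moreover,
\[
b=(m_2-1)/n_2\in(-1,0),\qquad a=m_1-1-bn_1>-1 .
\]

Apply \eqref{hodge} with $\mu=1$. The inequality $\{-a\}+n|b|<1$ would give $D=2+a+nb>1$. Hence $\{a\}+n(1+b)<1$. This forces $b<-1/2$, so that $n_2=1$, $b=m_2-1$ and $nm_2<1$.

Write $P=\sum e_jZ^{n-j}$. By \eqref{diff},
\begin{equation}
\deg e_j\le d-(j-1)d\kappa\quad(j\geq1),\quad\text{with equality for } j=n. \label{dege}
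\end{equation}
In \eqref{rec} we have $q=u+w$, $h=\sigma-\kappa w'$ and $K=n\sigma+(1-(n-1)\kappa)w'$, where $\sigma=u'/\varepsilon\neq0$. In particular,
\begin{equation}
\begin{gathered}
e_1=(1+\kappa)w,\qquad e_2'=(1+\kappa)(w\sigma-uw')=\delta_2\ne0,\\
e_3'=\big(2\sigma+(1-\kappa)w'\big)e_2-(u+w)e_2' .
\end{gathered}\label{e}
\end{equation}
If $e_n$ were constant, \eqref{dege} would give $K=n\sigma\ne0$, contradicting $Ke_n=qe_n'$. Thus $(n-1)\kappa<1$. Since $a=m_1-(n-1)m_2+n-2$, we get $\{a\}=m_1-(n-1)m_2>0$.

We first determine the possible values of $m_1$ and $m_2$.

\smallskip
\emph{The case $n\ge3$.} The denominator $\nu_0$ of $m_2$ is $4$, $6$ or $10$, by \eqref{den}. Choose $\mu$ prime to $\nu$ with $\{\mu m_2\}=1/4$, $1/6$ or $3/10$, respectively. By \eqref{hodge}, every $\mu'\equiv\mu\pmod{\nu_0}$ prime to $\nu$ satisfies
\[
0<\{\mu'a\}<1-n\{\mu m_2\}.
\]
The bound on the right is $1/4$, at most $1/2$, or $1/10$, respectively.

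Suppose that a prime $\pi$ divides $\nu/\nu_0$, and take $\mu'=\mu+i\nu/\pi$ with $0\le i<\pi$. At most one of these numbers is not prime to $\nu$, and all are prime to $\nu$ if $\pi\mid\nu_0$. The numbers $\mu'a$ are spaced by $1/\pi$ modulo 1. The admissible ones span at least $1/2$, unless $\pi=3$ and $\nu_0\neq6$, when they span at least $1/3$. This violates the bound.

So $\nu=\nu_0$, and the bound leaves only $\nu_0=6$. Then $m_2=1/6$, and
\begin{equation}
(n,m_1)=(3,\tfrac12),\quad(3,\tfrac23)\quad\text{or}\quad(4,\tfrac23). \label{n3}
\end{equation}

\emph{The case $n=2$.} Put $x=4e_2/e_1^2$ and $R=m_1u/(\varepsilon w)$. Equations \eqref{e} with $e_3=0$ become
\begin{equation}
Dx'-4R'=2D(2R-x)\frac{w'}{w},\qquad (m_1+\varepsilon R)x'-2xR'=Dx(2R-1)\frac{w'}{w}. \label{xR}
\end{equation}
Eliminating $w'/w$, we see that $R$ is an algebraic solution of the Riccati equation
\[
4x(1-x)\frac{\dd R}{\dd x}=4R(m_1+\varepsilon R)-x(2R+m_1-m_2).
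\]
Its exponent differences at $x=0,1,\infty$ are $m_1$, $1/2-m_2$ and $1/2$. Its monodromy group $\Gamma\subset PGL_2(\mathbb C)$ acts transitively on the set $\Omega$ of branches of $R(x)$.

Near $x=0$, exactly one solution tends to $-m_1/\varepsilon$, and it is holomorphic. All other solutions tend to 0. If $x=R=0$ at a finite value of $y$, the second equation in \eqref{xR} shows that $w'/w$ has a negative residue there. This is impossible for a polynomial $w$. So $x=R=0$ only at $y=\infty$, where $\deg R=-dD$ and $\deg x=-r_1$, that is, $R\sim \mathrm{const}\cdot x^{m_1}$.

Let $\nu_1$ be the denominator of $m_1$. We conclude that $\Omega$ consists of one cycle of length $\nu_1$ of the monodromy at $0$ and at most one fixed point.

Suppose that $\nu_1\ge3$. Then $\Gamma$ acts faithfully on $\Omega$ and is finite, and the monodromies at $0$ and $1$ have order at least 3. If $\Gamma$ were cyclic or dihedral, these two rotations would have a common axis, and $m_1+m_2$ or $m_1-m_2$ would be an integer. This is not the case.

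The octahedral group has $\nu_1\le4$ and no orbit of size less than 6. The icosahedral group has $\nu_1\le5$ and no orbit of size less than 12. As $|\Omega|\le\nu_1+1$, the group $\Gamma$ is tetrahedral. Therefore
\begin{equation}
m_1=\tfrac12,\qquad\text{or}\qquad m_2=\tfrac16,\ \ m_1\in\{\tfrac13,\tfrac23\}. \label{n2}
\end{equation}

It remains to solve \eqref{e} in the cases \eqref{n3} and \eqref{n2}. We use Step 6, noting that $w$ and $u$ have weight 1 and $e_j$ has weight $j$. Equations \eqref{rec} and \eqref{e} do not depend on the choice of the independent variable, and below primes refer to the new variable. We may scale this variable, and we may multiply $w$ and $u$ by a common constant.

\smallskip
(a) Let $m_1=1/2$. Then $s=dD>d/2$ is admissible, and
\[
w=\alpha v^k+\beta v^l,\qquad u=\gamma v^l,\qquad l/k=\varepsilon=(1-\kappa)/2,\qquad\alpha\gamma\ne0 .
\]
We may take $k$ and $l$ coprime. By \eqref{e}, $\beta\ne0$ and $e_2=Ev^{2l}+E_0$ with $E=(k-l)^2\beta\gamma/(kl)$. Moreover,
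\[
\tfrac12e_3'=l\alpha E_0v^{k-1}+E(k-l)\Big(\gamma-\frac{l\beta}{k}\Big)v^{3l-1}+E_0\Big(k\gamma+\frac{l^2\beta}{k}\Big)v^{l-1}.
\]
If $n=2$ and $E_0=0$, then $\gamma=l\beta/k$. This is (III). If $n=2$ and $E_0\ne0$, then $(k,l)=(3,1)$ and $\gamma=-\beta/9$. This is (IV$_3$).

If $n=3$, then $\kappa=1/3$, $(k,l)=(3,1)$, and $e_3$ is linear in $v$ by \eqref{dege}. The last equation in \eqref{rec} reads
\[
(\alpha v^2+9\gamma+\beta/3)\,e_3=\big(\alpha v^3+(\beta+\gamma)v\big)e_3' ,
\]
so $\gamma=\beta/12$. This is (IV$_4$).

\smallskip
(b) Let $(m_1,m_2)=(1/3,1/6)$. Then $n=2$, $\kappa=\varepsilon=1/2$ and $s=d/2$. Taking $v=u$, we have $w=\alpha v^2+\beta v+\gamma$ and $e_2'=\frac32(\beta v+2\gamma)$. By \eqref{dege}, $\beta=0$, so $e_2=3\gamma v+E_0$ with $\gamma\ne0$. The equation $e_3'=0$ gives $\alpha E_0=-9\gamma$ and $4E_0=3\gamma^2$. Hence $\alpha\gamma=-12$. This is (IV$_2$).

\smallskip
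(c) Let $(m_1,m_2)=(2/3,1/6)$. Then $\kappa=1/4$, $\varepsilon=1/6$ and $s=5d/12$. With $\tau=t^{d/12}$, we may write
\[
w=\alpha\tau^{12}+\beta\tau^7+\gamma\tau^2,\qquad u=\tau^2 .
\]
By Step 6, $e_2$ and $e_3$ have no constant terms. Thus $e_2=\frac{25}{36}\beta\tau^9+\frac{25}{8}\gamma\tau^4$ and
\[
e_3'=\tfrac{125}{96}\Big(2(6\alpha\gamma-\beta^2)\tau^{15}+\beta(8-\gamma)\tau^{10}+6\gamma(8-\gamma)\tau^5\Big).
\]
By \eqref{dege}, $e_3$ has degree at most 6 in $\tau$. Since $e_2\neq0$, this gives $\gamma=8$, $\beta^2=48\alpha$ and $e_3=0$. For $n=3$ or $4$, \eqref{rec} would now make $e_n$ constant, which was excluded. So $n=2$. Both $\tau^2$ and $\tau^7$ are powers of $v$, hence $\tau$ is a polynomial. Scaling to $\alpha=3$, $\beta=12$ gives (IV$_5$).

\smallskip
All cases have been considered, and the theorem is proved. \hfill$\square$

\medskip
In particular, under the hypothesis of Theorem 2 an integrable equation always has an integrating factor with at most four roots in the velocity, whatever the degrees of $f$ and $g$. For family (III) we have $\kappa=1-2l/k$, so this family occurs at every positive resonance.

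\section{Examples}

We now integrate family (III) and write out Theorem 2 for the two lowest nonlinear degrees.

\medskip
\emph{Example 1: the general solution of family (III).} Let $v=y$, $\lambda=1$ and $c=k-l$. Put
\[
\chi=(Z+cy^l)\,y^{-k/2}Z^{-1/2},\qquad \rho=Z^{1/2}y^{k/2-l},\qquad \Delta=\chi^2+2c/k .
\]
Then $P=y^kZ\Delta$ and $Z^{l/k}P^{1/2-l/k}=\rho\Delta^{1/2-l/k}$. From the cofactors of $Z$ and $P$ we find
\[
X\big(\rho\Delta^{1/2-l/k}\big)=cl\,y^{l-1}\rho\Delta^{1/2-l/k},\qquad X\chi=-\tfrac k2\,y^{l-1}\rho\Delta .
\]
Hence $\rho\Delta^{1/2-l/k}+\frac{2cl}{k}\int\Delta^{-1/2-l/k}\dd\chi$ is a first integral. Denoting its value by $C_1$, we obtain the general solution in parametric form:
\begin{gather*}
\rho=\Delta^{l/k-1/2}\Big(C_1-\frac{2cl}{k}\int\Delta^{-1/2-l/k}\,\dd\chi\Big),\\
y=\Big(\frac{\rho^2}{\rho\chi-c}\Big)^{1/c},\qquad z=C_2-\frac2k\int\frac{\dd\chi}{y^{l-1}\rho\,\Delta}.
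\end{gather*}
The integral in $\rho$ is an incomplete beta function. It is elliptic for $l/k=1/3$, $1/4$ and $1/6$.

\medskip
\emph{Example 2: linear damping and a cubic force.} Let $\deg f=1$, $\deg g=3$ and $f_0^2/g_0<0$. Theorem 2 leaves (I), (II) with $(k,l)=(2,1)$, (IV$_1$) and (IV$_2$). Up to scaling and translation, the equation is determined by $\kappa$ and the values $\tau_1,\tau_2,\tau_3$ of $f$ at the zeros of $g$. So it is Liouvillian integrable if and only if $(\tau_1,\tau_2,\tau_3)$ is, up to order, a multiple of one of the triples
\begin{gather*}
(0,1,-1),\qquad(3,\,1+2\kappa,\,1+2/\kappa),\\
(1,e^{2\pi i/3},e^{4\pi i/3})\ \text{ with }\kappa^{\pm1}=\tfrac45,\qquad(-1,5,6)\ \text{ with }\kappa^{\pm1}=\tfrac12 .
\end{gather*}
This covers the waves $U=y(x-ct)$ of the Burgers--Huxley equation
\[
U_t+\alpha UU_x=U_{xx}+\beta U(1-U)(U-\gamma)
\]
for all real $\alpha\neq0$ and $\beta>0$. Here the triple is $(c,\,c-\alpha\gamma,\,c-\alpha)$ and $(1-\kappa)^2/\kappa=\alpha^2/(2\beta)$. For instance, $\alpha=7$, $\beta=49$, $\gamma=6/7$, $c=1$ gives (IV$_2$).

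\medskip
\emph{Example 3: quadratic damping and a quintic force.} Let $\deg f=2$, $\deg g=5$ and $f_0^2/g_0<0$. Outside families (I) and (II), there are exactly three integrable equations, up to complex scalings and translations:
\begin{gather*}
y_{zz}-2(y^2+3)y_z-y(y^2+4)(y^2-2)=0,\\
y_{zz}-2(y^2+1)y_z-y(y^2+8)(y^2+6)=0,\\
y_{zz}-2(y^2+6)y_z-y(y^2+13)(y^2+1)=0 .
\end{gather*}
They are (III) with $(k,l)=(3,1)$, (IV$_3$) and (IV$_4$). All three are Duffing--van der Pol oscillators with the same resonance $\kappa=1/3$.

\section{Conclusion}

We have found all Liouvillian integrable polynomial Li\'enard equations with $\deg g\ge2\deg f+1$ and $f_0^2/g_0\le0$. They are the preimages, under polynomial nonlocal transformations, of three families and five isolated equations. The criteria of Chiellini and of Kudryashov and Sinelshchikov belong to the first two families. The third family and the isolated equations are all resonant.

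Together with \cite{LV,D2}, this reduces the classification problem to the equations with $\deg g=2\deg f+1$ and negative rational $\kappa\neq-1$. We have not treated these. For them the series of one class can differ in their polynomial parts, and our list is not complete. For example, the linearizable equation $y_{zz}+3yy_z+y^3+1=0$ has the integrating factor $\prod_{c^3=-1}(p+y^2+cy+c^2)^{-1}$ and is not in the list.

\end{document}
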